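# A short proof of Hillen's theorem on lattices of large systole containing a fixed 3-manifold group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillen proved that certain commensurability classes of non-uniform lattices in $\mathrm{SL}_8(\mathbb R)$ have members of arbitrarily large systole that all contain one closed hyperbolic 3-manifold group. Her proof starts from the Cooper–Long–Thistlethwaite deformations of the manifold vol3 and relies on several computer calculations. Starting from the same deformations, we give a short proof that can be checked by hand. It rests on three quadratic relations between two matrices. The method also shows that the lattices can be taken to form a tower of principal congruence subgroups of a single lattice.

## 1. Introduction

Let $d\ge2$ be square-free, let $\mathcal O$ be the ring of integers of $F=\mathbb Q(\sqrt d)\subset\mathbb R$, and let $\tau$ be the non-trivial automorphism of $F$. Write $g^*=\tau(g)^{\top}$. For $J=J^*\in \mathrm{GL}_8(F)$ and an integer $N\ge1$, put
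$$\Gamma(J,N)=\{g\in \mathrm{SL}_8(\mathcal O):\ g^*Jg=J,\ \ g\equiv 1 \bmod N\}.$$
Let $\mathcal L=\Gamma(I_8,1)=\mathrm{SU}(I_8;\mathcal O,\tau)$. The systole $\operatorname{sys}(\Lambda)$ of a torsion-free lattice $\Lambda$ is the least length of a non-contractible closed geodesic in $\Lambda\backslash \mathrm{SL}_8(\mathbb R)/\mathrm{SO}(8)$. Let $\pi$ be the fundamental group of the closed hyperbolic 3-manifold vol3.

**Theorem 1** (Hillen [H]). *There is a finite-index subgroup $\Pi<\pi$ with the following property. For every square-free $d\ge2$ there are torsion-free non-uniform arithmetic lattices $\Lambda_n<\mathrm{SL}_8(\mathbb R)$, commensurable with $\mathcal L$, such that $\operatorname{sys}(\Lambda_n)\to\infty$ and every $\Lambda_n$ contains a copy of $\Pi$.*

**Previous work.** Long and Reid [LR2] proved the analogous theorem for a surface group in $\mathrm{SL}_3(\mathbb R)$. Their strategy is to take a curve of representations passing through one with finite image, and to use faithful integral points of the curve that are congruent to that one. Hillen applied this strategy to two copies of the vol3 family of [CLT1, CLT2]. She found a point with finite image, and obtained integral points from Pell's equation. Hers is the only proof of Theorem 1 that I know of, and I keep this outline.

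**What is new.** The vol3 family is governed by the three relations (2) below. These have an explicit $4\times4$ solution (4) in which one matrix is unitary and the other is Hermitian. This observation removes all the computer calculations of [H]. Two auxiliary theorems used there also turn out to be unnecessary.

| In [H] | Here |
|---|---|
| Computer construction of an integral representation of dimension 16, then of dimension 8, and a computer check of its conjugacy class | Identities between $2\times2$ blocks |
| Computer solution for an invariant form and its determinant | The form $\left(\begin{smallmatrix}1&-X\\-X&1\end{smallmatrix}\right)$ |
| Computer enumeration of a group of order 320 | A discrete subgroup of a compact group is finite |
| Carmichael's theorem on primitive prime divisors | Not needed, as the level need not be prime |
| The trace–length estimates of Lapan, Linowitz and Meyer | A direct eigenvalue estimate (Lemma 5) |

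Section 2 states the results we quote, all of which [H] also uses. Sections 3 and 4 prove Theorem 1, using nothing proved in [H].

The lattices of [H] are defined by Hermitian forms that vary with $n$. Section 5, which is not needed for Theorem 1, uses a second solution of (2) to remove this feature.

**Theorem 2.** *For every square-free $d\ge 2$ there are a finite-index subgroup $\Pi_d<\pi$ and integers $N_1\mid N_2\mid\cdots$ tending to infinity such that $\Pi_d$ embeds in each principal congruence subgroup $\Gamma(I_8,N_n)$ of $\mathcal L$.*

## 2. Quoted results

Scalars in matrix formulas denote scalar matrices. Throughout,
$$t=\tfrac12(s+s^{-1}),\qquad w=\tfrac12(s-s^{-1}),$$
so that $t\pm w=s^{\pm1}$ and $w^2=t^2-1$.

**(A) The vol3 family.** The group $\pi$ has index 4 in an orbifold group $G$ generated by elements $u,c$ with $u^4=c^2=1$. For real $t$, put $r=\sqrt{t^2+2}$ and
$$U_0=\begin{pmatrix}w/r&1\\-(2t^2+1)/r^2&-w/r\end{pmatrix},\qquad X_0=\frac12\begin{pmatrix}t+r&0\\0&t-r\end{pmatrix}.$$
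For every real $s>1$, the assignment
$$u\mapsto\begin{pmatrix}1&0\\0&U\end{pmatrix},\qquad c\mapsto\begin{pmatrix}X&S\\T&-X\end{pmatrix},\tag{1}$$
with $U=U_0$, $X=X_0$, $T=\operatorname{diag}(1,-1)$ and $S=T(1-X_0^2)$, defines a faithful representation $\rho_s:G\to \mathrm{SL}_4(\mathbb R)$.

The family is due to Cooper, Long and Thistlethwaite [CLT1], [CLT2, §2.4]. Their parameter is $v=2t$, and we have only grouped the entries into blocks. Faithfulness follows from theorems of Koszul and Benoist; see [LR1]. The matrices and this statement are reproduced in [Le, §1].

**(B) Hermitian forms.** The group $\mathcal L$ is a non-uniform arithmetic lattice in $\mathrm{SL}_8(\mathbb R)$ [M, §6.8]. Since $F$ is real, non-degenerate Hermitian forms for $F/\mathbb Q$ are classified by their rank and their determinant modulo norms [La].

Thus, if $\det J$ is a non-zero rational square, then $J=Q^*Q$ for some $Q\in \mathrm{GL}_8(F)$. In that case $Q\,\Gamma(J,N)\,Q^{-1}$ and $\mathcal L$ are arithmetic subgroups of the same $\mathbb Q$-group, so they are commensurable.

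**(C) Lengths.** With a suitable scaling of the metric, a closed geodesic with holonomy $g$ has length $\big(\sum_j\log^2|\lambda_j|\big)^{1/2}$, where the $\lambda_j$ are the eigenvalues of $g$. In particular, such a $g$ is not unipotent.

## 3. The representation

### Three relations

We have
$$\operatorname{tr}U_0=0,\quad\det U_0=1,\quad\operatorname{tr}X_0=t,\quad\det X_0=-\tfrac12,\quad\operatorname{tr}(U_0X_0)=w.$$
By the Cayley–Hamilton identity and its polarization, $(U_0,X_0)$ is therefore a solution of
$$U^2=-1,\qquad X^2=tX+\tfrac12,\qquad UX+XU=tU+w.\tag{2}$$

**Lemma 3.** *Fix $s\in\mathbb C^\times$ with $t$ real. Every solution of (2) in $M_4(\mathbb C)$ is conjugate to $(U_0\oplus U_0,\ X_0\oplus X_0)$.*

*Proof.* The $\mathbb C$-algebra presented by (2) is spanned by $1,U,X,UX$. It maps onto $M_2(\mathbb C)$, because $X_0$ is diagonal with distinct eigenvalues and both off-diagonal entries of $U_0$ are non-zero. Hence it is isomorphic to $M_2(\mathbb C)$, whose modules are direct sums of copies of $\mathbb C^2$. ∎

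Next we change basis. Let $(U,X)$ solve (2) with $t\ne\pm\frac12$, so that $1-X^2$ is invertible. Suppose that $SX=XS$ and $TS=1-X^2$, as in (A). Then $P=\left(\begin{smallmatrix}0&S\\1&-X\end{smallmatrix}\right)$ is invertible, and block multiplication shows that $g\mapsto P^{-1}gP$ turns (1) into
$$u\mapsto\begin{pmatrix}U&Z\\0&1\end{pmatrix},\qquad c\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\text{where } Z=(1-U)X.\tag{3}$$

### A Hermitian solution

Now let $s$ be an indeterminate and put $R=\mathbb Z[s^{\pm1}]$. For matrices over $\mathbb Q[s^{\pm1}]$, let $*$ denote transposition followed by $s\mapsto s^{-1}$. The matrices
$$E=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad A=\begin{pmatrix}2t&s\\s^{-1}&0\end{pmatrix}$$
satisfy $E^2=-1$, $A^2=2tA+1$ and $EA+AE=2tE+2w$. Put
$$U=\begin{pmatrix}E&0\\0&-E\end{pmatrix},\qquad X=\frac12\begin{pmatrix}A&1\\1&2t-A\end{pmatrix}.\tag{4}$$
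This pair solves (2). Indeed $U^2=-1$, and
$$4X^2=\begin{pmatrix}A^2+1&2t\\2t&(2t-A)^2+1\end{pmatrix}=4tX+2,$$
$$2(UX+XU)=\begin{pmatrix}EA+AE&0\\0&EA+AE-4tE\end{pmatrix}=2tU+2w.$$
By inspection, $U^*U=1$ and $X^*=X$, and both $U$ and $2X$ have entries in $R$.

**Proposition 4.** *Formulas (3) and (4) define a homomorphism $\omega:G\to \mathrm{SL}_8(\mathbb Q[s^{\pm1}])$ with the following properties.*

*(a) The specialization $\omega_s$ is faithful for every real $s>1$.*

*(b) For every $g\in G$, the entries of $\omega(g)$ lie in $\frac12R$.*

*(c) The group $\omega(G)$ preserves the Hermitian form $J=\left(\begin{smallmatrix}1&-X\\-X&1\end{smallmatrix}\right)$, and $\det J=(t^2-\frac14)^2$.*

*(d) The specialization $\omega_i$ at $s=i$ has finite image.*

*Proof.* (a) Both matrices in (3) have determinant 1. For real $s>1$, Lemma 3 and the change of basis show that they define a conjugate of $\rho_s\oplus\rho_s$, which is faithful. In particular, each relation of $G$ holds for all $s>1$, and hence holds identically in $s$.

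(b) By (2) and the identity $(1+U)Z=2X$,
$$UZ+ZU=(1-U)(tU+w)=s+s^{-1}U,$$
$$Z^2=(Z-ZU)X=(2X-s-s^{-1}U)X=1+s^{-1}Z.$$
Together with $U^2=-1$, these show that $R+RU+RZ+RUZ$ is a ring. It contains the blocks of $\omega(u)$ and $\omega(c)$. As $u$ and $c$ have finite order, it contains the blocks of every $\omega(g)$. All its elements have entries in $\frac12R$.

(c) Clearly $\omega(c)$ preserves $J$. On a vector with block components $x,y$, the form is
$$(x-Xy)^*(x-Xy)+y^*(1-X^2)y.\tag{5}$$
The matrix $\omega(u)$ leaves $y$ unchanged and multiplies $x-Xy$ by the unitary matrix $U$, so it also preserves $J$. By Lemma 3,
$$\det J=\det(1-X^2)=\det(1-X_0^2)^2=(\tfrac12-t)^2(\tfrac12+t)^2$$
for all $s>1$, and hence identically.

(d) At $s=i$, the operation $*$ becomes the usual conjugate transpose. Also $t=0$, so $1-X^2=\frac12$ and the form (5) is positive definite. Thus $\omega_i(G)$ lies in a compact group. By (b) its entries lie in the discrete set $\frac12\mathbb Z[i]$, so it is finite. ∎

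The ring in (b) is the familiar order attached to two elements of a quaternion algebra (see [MR]). Invariant Hermitian forms for the four-dimensional family appear already in [CLT2, §2.4].

## 4. Proof of Theorem 1

The systole estimate is a variant of the classical proof of Minkowski's lemma that congruence subgroups are torsion-free.

**Lemma 5.** *For every $J=J^*\in \mathrm{GL}_8(F)$ and every $N\ge3$, the group $\Gamma(J,N)$ is torsion-free and has systole at least $\log(N-1)$.*

*Proof.* Let $g\in\Gamma(J,N)$ be non-unipotent, and put $h=(g-1)/N\in M_8(\mathcal O)$. The characteristic polynomial of $h\oplus h^*$ lies in $\mathbb Z[x]$ and is not a power of $x$. The product of its non-zero roots is a non-zero integer, so some root has modulus at least 1.

Now $h^*$ is conjugate by $J$ to $(g^{-1}-1)/N$. Hence $g$ or $g^{-1}$ has an eigenvalue $\lambda$ with $|\lambda-1|\ge N$, and so $|\lambda|\ge N-1>1$. Thus $g$ has infinite order, as does every non-trivial unipotent element. The systole bound follows from (C). ∎

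*Proof of Theorem 1.* Put $\Pi=\pi\cap\ker\omega_i$. It does not depend on $d$, and it has finite index in $\pi$ by Proposition 4(d). For $g\in\Pi$, the entries of $2(\omega(g)-1)$ lie in $R$ by 4(b) and vanish at $s=i$. They are therefore divisible in $R$ by the monic polynomial $s^2+1=2ts$. Hence
$$\omega(\Pi)\subset 1+t\,M_8(R).\tag{6}$$

Pell's equation $t^2-dy^2=1$ has solutions in positive integers $(t_n,y_n)$ with $3\le t_n\to\infty$. Specialize $s$ to $s_n=t_n+y_n\sqrt d>1$. Since $s_n^{-1}=\tau(s_n)$, this sends $R$ into $\mathcal O$, sends $t$ to $t_n$, and respects $*$. Let $J_n$ be the specialization of $J$. By 4(a), 4(c) and (6), the map $\omega_{s_n}$ embeds $\Pi$ in $\Gamma(J_n,t_n)$.

The determinant $\det J_n=(t_n^2-\frac14)^2$ is a non-zero rational square. By (B), some conjugate $\Lambda_n$ of $\Gamma(J_n,t_n)$ is commensurable with $\mathcal L$, and so is a non-uniform arithmetic lattice. By Lemma 5 it is torsion-free, and
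$$\operatorname{sys}(\Lambda_n)\ge\log(t_n-1)\to\infty.\qquad∎$$

## 5. Complement: a tower inside $\mathcal L$

*Proof of Theorem 2.* We use a solution of (2) that leads to an invariant form independent of $s$. Put
$$W=\begin{pmatrix}0&w\\0&0\end{pmatrix},\quad C=\begin{pmatrix}0&1/2\\1&t\end{pmatrix},\quad U'=\begin{pmatrix}W&E\\E&W^\top\end{pmatrix},\quad X'=\begin{pmatrix}C&0\\0&C^\top\end{pmatrix}.$$
We have $W^2=0$, $C^2=tC+\frac12$ and $WC+CW=tW+w$. Also $ME+EM^\top=(\operatorname{tr}M)E$ for every $2\times2$ matrix $M$. These identities show that $(U',X')$ solves (2).

Define $\eta$ by (1), using $U'$, $X'$ and
$$S=\operatorname{diag}(1-C^2,\ 1),\qquad T=\operatorname{diag}(1,\ 1-(C^\top)^2).$$
By Lemma 3 and the change of basis, $\eta_s$ is conjugate to $\omega_s$ for $s>1$ and for $s=i$. So $\eta$ is a homomorphism $G\to \mathrm{SL}_8(\mathbb Q[s^{\pm1}])$, it is faithful at every $s>1$, and $\eta_i(\Pi)=1$.

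*The form.* Let $B=\left(\begin{smallmatrix}0&I_2\\I_2&0\end{smallmatrix}\right)$. The adjoint operation $M\mapsto BM^*B$ sends $U'$ to $-U'$, fixes $X'$, and exchanges $S$ and $T$. So, for the constant form $H=B\oplus B$, the matrix $\eta(u)$ is unitary and $\eta(c)$ is a self-adjoint involution. Thus $\eta(G)$ preserves $H$. As $\det H=1$, we may fix $Q\in \mathrm{GL}_8(F)$ with $H=Q^*Q$.

*Denominators.* The ring argument of 4(b) uses only (2). It shows that $P^{-1}\eta(G)P$ lies in a finitely generated $R$-submodule of $M_8(\mathbb Q(s))$. Hence $f\eta(G)\subset M_8(R)$ for some non-zero $f\in R$. The entries of $\eta(G)$ lie in $\mathbb Q[s^{\pm1}]$, so Gauss's lemma lets us replace $f$ by the greatest common divisor $k$ of its coefficients. As in (6), it follows that $\eta(\Pi)\subset1+\frac{2t}{k}M_8(R)$.

Consequently there is an integer $m\ge1$, depending only on $k$ and $Q$, with the following property. For every positive solution of Pell's equation, with $s=t+y\sqrt d$, the map $\theta_s=Q\eta_sQ^{-1}$ is injective, preserves $I_8$, and satisfies
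$$\theta_s(\Pi)\subset1+\tfrac tm M_8(\mathcal O).\tag{7}$$

*Integrality.* By (7), the orbit of $\mathcal O^8$ under $\theta_s(\Pi)$ consists of subgroups lying between $m\mathcal O^8$ and $m^{-1}\mathcal O^8$. The number $\nu$ of such subgroups is finite and independent of $s$. Let $\Pi_d$ be the intersection of all subgroups of $\Pi$ of index at most $\nu$. It has finite index, because $\Pi$ is finitely generated. The group $\theta_s(\Pi_d)$ stabilizes $\mathcal O^8$, so (7) gives
$$\theta_s(\Pi_d)\subset\Gamma(I_8,N),\qquad N=\operatorname{lcm}(t,m)/m.$$

Finally, choose the solutions so that $s_{n+1}=s_n^3$. Then $t_n\to\infty$, and $t_{n+1}=4t_n^3-3t_n$ is a multiple of $t_n$. The corresponding levels satisfy $N_n\mid N_{n+1}$ and $N_n\to\infty$. ∎

By Lemma 5, the systole tends to infinity along this tower.
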